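# Bounded Gaussian operators on Fock space and the complex Shale and Shale–Stinespring theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Gaussian operators $e^{A^*(K)}\Gamma(L)e^{A(M)}$ are bounded on the bosonic and fermionic Fock spaces with infinitely many degrees of freedom. This closes the gap between the necessary and the sufficient conditions found by Neretin in 1989–1990. For bosons we also determine the logarithm of the norm up to absolute constants. We deduce a characterization of the complex symplectic and complex orthogonal transformations that have a nonzero bounded implementer. It contains the theorems of Shale and of Shale–Stinespring, and Giacchi's recent finite-dimensional theorem. Finally, we show that the ground state energy of every classically nonnegative bosonic quadratic Hamiltonian lies within a sharp factor of two of its second-order approximation.

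## 1. Introduction

### 1.1 The problem

Let $\mathcal H$ be $\ell^2$ or $\mathbb C^n$. We write $\mathfrak S_1,\mathfrak S_2$ for the trace and Hilbert–Schmidt classes, and $\langle Z,W\rangle=\operatorname{tr}Z^*W$. The positive and negative parts of a self-adjoint $h$ are $h_\pm$. The upper left $n\times n$ corner of a matrix $K$ is $K_n$.

Put $\varepsilon=1$ for bosons and $\varepsilon=-1$ for fermions. The Fock space $\mathcal F$ is the completion of the polynomials in variables $z_j$ with $z_iz_j=\varepsilon z_jz_i$. The vacuum $\Omega=1$ is a unit vector, and $\partial_j$ is adjoint to $z_j$. For $K^t=\varepsilon K$ set
$$A^*(K)=\tfrac12\sum K_{ij}z_iz_j,\qquad A(K)=\tfrac12\sum\bar K_{ij}\partial_j\partial_i .$$
Let $\Gamma(L)$ be the substitution $z_j\mapsto\sum_iL_{ij}z_i$. For arbitrary matrices $L$, $K=\varepsilon K^t$ and $M=\varepsilon M^t$, the *Gaussian operator*
$$G(K,L,M)=e^{A^*(K)}\,\Gamma(L)\,e^{A(M)}$$
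is a well-defined sesquilinear form on polynomials. Its norm lies in $[1,\infty]$ and its adjoint is $G(M,L^*,K)$. For bosons its Bargmann kernel is
$$\exp\big(\tfrac12\zeta^tS\zeta\big),\qquad \zeta=(z,w),\qquad S=\begin{pmatrix}K&L\\L^t&\bar M\end{pmatrix}.$$

These operators quantize complex linear canonical transformations. The problem is to decide when they are bounded.

### 1.2 Previous results

*Real transformations.* A real canonical transformation has a unitary implementer if and only if its off-diagonal blocks are Hilbert–Schmidt. This is due to Shale [Sh], Shale–Stinespring [SS] and Berezin [Be].

*Finite dimension.* The bounded bosonic Gaussian operators form the closure of the oscillator semigroup, up to scalars [Ho, Hö]. Giacchi [Gi] recently proved that a complex symplectic matrix has a nonzero bounded intertwiner if and only if it is positive.

*Infinite dimension.* The bosonic semigroup was introduced in [NNO, N2], and boundedness is the main problem of [N2]. The conditions
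$$\|S\|\le1,\qquad \|K\|<1,\quad\|M\|<1,\qquad K,M\in\mathfrak S_2\tag{N}$$
are necessary but not sufficient. They become sufficient if, in addition, $\|S\|<1$ or $K,M\in\mathfrak S_1$; see [N2] and [N4, §2.6]. For fermions, sufficient conditions were given by Neretin [N1, N3], and by Tener [Te] for use in conformal field theory.

Norms of Gaussian operators were computed by Olshanski [Ol]; see also [DK]. To my knowledge, no necessary and sufficient condition on the blocks $K,L,M$ was known, for bosons or for fermions.

### 1.3 New results

For $h\ge0$ and $k^t=\varepsilon k$ define the *pair energy*
$$\mathcal E(h,k)=4\int_0^\infty\|e^{-th}\,k\,e^{-t\bar h}\|_2^2\,dt .\tag{1}$$
If $h=\operatorname{diag}(h_j)$, it equals $2\sum_{i,j}|k_{ij}|^2/(h_i+h_j)$. For bounded $h_1,h_2\ge0$ and $K\in\mathfrak S_2$ (with $\|K\|<1$ for bosons), put
$$\mathcal I(h_1,h_2)=\mathfrak S_1+h_1^{1/2}\mathfrak S_2+\mathfrak S_2h_2^{1/2},\qquad \delta(K)=-\varepsilon\log\det(1-\varepsilon K^*K).$$

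**Theorem 1 (boundedness criterion).** *Let $T=G(K,L,M)$, and put*
$$h=1-LL^*,\qquad k=K+LML^t .$$

*(a) For bosons, $T$ is bounded if and only if (N) holds and $\mathcal E(h,k)<\infty$. Under (N), the last condition is equivalent to $k\in\mathcal I(h,\bar h)$, and*
$$\tfrac1{16}\Sigma\le\log\|T\|\le5\Sigma,\qquad \Sigma=\mathcal E(h,k)+\delta(K)+\delta(M).$$

*(b) For fermions, $T$ is bounded if and only if $L$ is bounded, $K,M\in\mathfrak S_2$, $h_-\in\mathfrak S_1$, and $k\in\mathcal I(|h|,|\bar h|)$.*

A two-sided fermionic estimate is given in (15). Neretin's two bosonic sufficient conditions are extreme cases of (a): one makes $h$ invertible, and the other makes $k$ trace class.

We turn to canonical transformations. For $v=(x,y)\in\mathcal H\oplus\mathcal H$ let $\Phi(v)=\sum(x_jz_j+y_j\partial_j)$. Then
$$\Phi(v_1)\Phi(v_2)-\varepsilon\Phi(v_2)\Phi(v_1)=\omega(v_1,v_2):=y_1^tx_2-\varepsilon x_1^ty_2 .$$
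Let $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be bounded, invertible and $\omega$-preserving, and write $gv=(x',y')$. An *implementer* of $g$ is a bounded operator $T$ such that $T\Phi(v)=\Phi(gv)T$ for all $v$, as forms on polynomials. For bosons this is equivalent to the Weyl intertwining relation used in [Gi]; see §5.1.

**Theorem 2 (complex Shale and Shale–Stinespring theorem).** *The transformation $g$ has a nonzero implementer if and only if all of the following hold:*

1. *$b,c\in\mathfrak S_2$.*
2. *For bosons, $g$ is positive, meaning $|x'|^2-|y'|^2\le|x|^2-|y|^2$ for all $v$. For fermions, $(1-dd^*)_+\in\mathfrak S_1$.*
3. *$c-\bar b\in\mathfrak S_1+|dd^*-1|^{1/2}\,\mathfrak S_2+\mathfrak S_2\,|d^t\bar d-1|^{1/2}$.*

*The implementer is unique up to a scalar.*

For real $g$ we have $a=\bar d$ and $c=\bar b$. Only condition 1 then remains, as in [Sh, SS]. For bosons in finite dimension only condition 2 remains, as in [Gi]. Condition 3 is automatic in both settings.

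The pair energy also settles the infinitesimal problem. For bosons, call $(h,k)$ a *positive pair* if
$$|u^*k\bar u|\le u^*hu\quad\text{for all }u .$$

**Theorem 3 (quadratic Hamiltonians).** *The bosonic Hamiltonian $\mathbb H=\sum h_{ij}z_i\partial_j+A^*(k)+A(k)$ is bounded below if and only if $(h,k)$ is a positive pair and $\mathcal E(h,k)<\infty$. For every positive pair,*
$$\tfrac14\,\mathcal E(h,k)\le-\inf\mathbb H\le\tfrac12\,\mathcal E(h,k).$$
*Both constants are optimal. The forms $h,k$ may be unbounded, in the sense specified in §6.*

The number $-\mathcal E/4$ is the energy given by second-order perturbation theory in $k$. The known lower bound is $\inf\mathbb H\ge-\frac12\operatorname{tr}k^*h^{-1}k$ [BD, NNS]. Theorem 3 improves it, because
$$\mathcal E(h,k)\le\|h^{-1/4}k\bar h^{-1/4}\|_2^2\le\operatorname{tr}k^*h^{-1}k .\tag{2}$$
For positive pairs we also have $\mathcal E\le2\|k\|_1$, by Lemma 4. Thus each of Dereziński's three sufficient conditions for finite ground state energy [De, Theorem 3.28] implies $\mathcal E<\infty$.

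**Example.** For bosons, let $M=0$ and $L=\operatorname{diag}\sqrt{1-h_j}$ with $0<h_j\le\frac12$. Then $\|S\|\le1$ means that $K_{ij}=\sqrt{h_ih_j}\,C_{ij}$ for a symmetric contraction $C$. Condition (N) requires $\sum h_ih_j|C_{ij}|^2<\infty$. By Theorem 1, the exact condition is
$$\sum_{i,j}\min(h_i,h_j)\,|C_{ij}|^2<\infty .$$
Take $h_{2j-1}=\frac12$ and $h_{2j}=\frac1{2j^2}$, and let $C$ swap the indices $2j-1$ and $2j$. Then $T$ is bounded and $\mathbb H$ is bounded below. Yet $\|S\|=1$, $K\notin\mathfrak S_1$, and both majorants in (2) are infinite.

**Method.** We pass to $TT^*$ and test it on Gaussian vectors. That such vectors determine the norm is a classical idea [N2, Li, Ol]. The new step is a dimension-free comparison of the resulting determinant with a quadratic variational problem, which is stable under trace class perturbations.

## 2. Preliminaries

### 2.1 Classical finite-dimensional facts

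Put $\psi_Z=e^{A^*(Z)}\Omega$ for $Z^t=\varepsilon Z$. We use the following facts in finite dimension only. See [Be], [N3, Chapters II and V], and, for bosons, [N4, §§2.4–2.6].

**(F1)** For bosons, $\psi_Z\in\mathcal F$ if and only if $\|Z\|<1$, which we assume whenever $\psi_Z$ is used as a vector. For both statistics,
$$\langle\psi_W,\psi_Z\rangle^{-2\varepsilon}=\det(1-\varepsilon W^*Z),\qquad\|\psi_Z\|^4=e^{\delta(Z)} .$$

**(F2)** For bosons, (N) implies that $G(K,L,M)$ is bounded.

**(F3)** Let $T=G(K,L,M)$ be bounded. The product formula for Gaussian operators gives
$$T\psi_Z=\langle\psi_M,\psi_Z\rangle\,\psi_{K+LZ(1-\varepsilon M^*Z)^{-1}L^t}$$
whenever the inverse exists. It also gives $TT^*=e^{\delta(M)/2}G(X,P,X)$, where
$$R=(1-\varepsilon MM^*)^{-1},\qquad P=LRL^*,\qquad X=K+LRML^t .\tag{3}$$

We also use Takagi's theorem: a compact symmetric $Z$ has the form $\sum s_ju_ju_j^t$, where the $u_j$ are orthonormal and the $s_j=s_j(Z)$ are its singular values.

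Write $\hat k=\begin{pmatrix}0&k\\k^*&0\end{pmatrix}$. For symmetric $k$,
$$(h,k)\text{ is a positive pair}\iff\operatorname{diag}(h,\bar h)+\hat k\ge0 .\tag{4}$$
Indeed, the vectors $(u,\bar u)$ form a real form of $\mathcal H\oplus\mathcal H$. The sesquilinear form of this operator is real on them, with quadratic form $2u^*hu+2\operatorname{Re}u^*k\bar u$.

### 2.2 The pair energy

Let $h$ be bounded and self-adjoint, and let $k=\varepsilon k^t\in\mathfrak S_2$. For $Z=\varepsilon Z^t\in\mathfrak S_2$ define
$$J_{h,k}(Z)=2\operatorname{Re}\langle Z,k\rangle-\operatorname{tr}Z^*hZ,\qquad Q(h,k)=\sup_{\|Z\|\le1}J_{h,k}(Z).$$
The constraint is in the operator norm. Hence $Q$ decreases as $h$ increases, and
$$Q(h,k)\le Q(h',k')+\|h-h'\|_1+2\|k-k'\|_1 .\tag{5}$$

**Lemma 4.** *Let $h\ge0$.*

*(a) $\mathcal E(h,k)=\sup_ZJ_{h,k}(Z)$, with no constraint on $\|Z\|$.*

*(b) For a bosonic positive pair, $Q(h,k)=\mathcal E(h,k)$.*

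*(c) $Q(h,k)<\infty$ if and only if $k\in\mathcal I(h,\bar h)$.*

*(d) $\mathcal I(h_1,h_2)$ depends only on the classes of $h_1,h_2\ge0$ modulo $\mathfrak S_1$.*

*Proof.* (a) Put $\mathcal LZ=hZ+Z\bar h$. This is a nonnegative operator on the Hilbert space of admissible $Z$, and $\operatorname{tr}Z^*hZ=\frac12\langle Z,\mathcal LZ\rangle$. By the spectral theorem,
$$\sup J_{h,k}=2\langle k,\mathcal L^{-1}k\rangle=4\int_0^\infty\|e^{-t\mathcal L}k\|_2^2\,dt\quad\text{in }[0,\infty].$$

(b) Both quantities are the increasing limits of their values at $h+\eta$ as $\eta\downarrow0$. So assume $h$ is invertible. The maximizer in (a) then solves $hZ+Z\bar h=2k$. Choose a unit vector $u$ with $Z\bar u=\|Z\|u$. Transposing gives $u^*Z=\|Z\|u^t$. Therefore
$$2\|Z\|\,u^*hu=u^*(hZ+Z\bar h)\bar u=2u^*k\bar u\le2u^*hu ,$$
and $\|Z\|\le1$.

(c) Transposition gives $\|Z\bar h^{1/2}\|_2=\|h^{1/2}Z\|_2$. If $k\in\mathcal I(h,\bar h)$, it follows that $|\langle Z,k\rangle|\le C(\|Z\|+\|h^{1/2}Z\|_2)$, so $Q<\infty$.

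Conversely, if $Q<\infty$, then
$$2|\langle Z,k\rangle|\le(Q+1)\max(\|Z\|,\|h^{1/2}Z\|_2).$$
Apply the Hahn–Banach theorem to the subspace $\{(Z,h^{1/2}Z)\}$ of the direct sum of the compact operators and $\mathfrak S_2$. We obtain $k_1\in\mathfrak S_1$ and $Y\in\mathfrak S_2$ with $\langle Z,k\rangle=\langle Z,k_1+h^{1/2}Y\rangle$ for all admissible $Z$. Hence
$$2k=k_1+\varepsilon k_1^t+h^{1/2}Y+\varepsilon Y^t\bar h^{1/2}.$$

(d) Suppose $h_1\le h_1'+\tau$ with $0\le\tau\in\mathfrak S_1$. Douglas's factorization lemma gives $h_1^{1/2}=h_1'^{1/2}C_1+\tau^{1/2}C_2$ with bounded $C_1,C_2$. Thus $h_1^{1/2}\mathfrak S_2\subset h_1'^{1/2}\mathfrak S_2+\mathfrak S_1$. Take adjoints for the right factor. ∎

We also note that
$$\operatorname{tr}h_-=\sup\{-\operatorname{tr}h\gamma:\ 0\le\gamma\le1,\ \gamma\text{ a finite matrix}\}.$$
In particular, $\operatorname{tr}h_-\le\operatorname{tr}h'_-+\|h-h'\|_1$.

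## 3. Positive Gaussian operators

In this section $P\ge0$ is bounded, $X=\varepsilon X^t\in\mathfrak S_2$, and
$$B=G(X,P,X),\qquad H=1-P .$$
The form $B$ is nonnegative, since $\langle f,Bf\rangle=\langle e^{A(X)}f,\Gamma(P)e^{A(X)}f\rangle$.

**Proposition 5.** *(a) For bosons, suppose $(H,X)$ is a positive pair and $\|X\|<1$. Then*
$$\tfrac12\mathcal E(H,X)\le2\log\|B\|\le4\mathcal E(H,X)+\delta(X).$$

*(b) For fermions, there is a constant $C$, depending only on an upper bound for $\|P\|+\|X\|$, such that*
$$\log\|B\|\le C\big(Q(H,X)+\operatorname{tr}H_-+\|X\|_2^2\big),$$
$$Q(H,X)+\operatorname{tr}H_-\le C\big(\log\|B\|+\|X\|_2^2\big).$$

The hypotheses pass to the corners $(P_n,X_n)$, and each quantity in the inequalities is the increasing limit of its values on the corners. So **we assume $\dim\mathcal H=n<\infty$ for the rest of this section.** Put
$$\mathcal A=\begin{pmatrix}H&X\\\varepsilon X^*&\bar H\end{pmatrix}.$$
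For bosons, (4) gives $0\le\mathcal A\le1+\hat X<2$. The matrix $S$ of $B$ has norm $\|1-\mathcal A\|\le1$, so $B$ is bounded by (F2).

### 3.1 Gaussian expectations

Write $\langle B\rangle_Z=\langle\psi_Z,B\psi_Z\rangle/\|\psi_Z\|^2$. Define
$$\gamma=(1-\varepsilon ZZ^*)^{-1}ZZ^*,\qquad\alpha=(1-\varepsilon ZZ^*)^{-1}Z .$$
Then $\alpha^t=\varepsilon\alpha$ and $\alpha\alpha^*=\gamma+\varepsilon\gamma^2$. Define also
$$\mathcal Z=\begin{pmatrix}0&Z\\\varepsilon Z^*&0\end{pmatrix},\qquad N=-\mathcal Z(1+\mathcal Z)^{-1}=\begin{pmatrix}\varepsilon\gamma&-\alpha\\-\varepsilon\alpha^*&\varepsilon\bar\gamma\end{pmatrix}.$$

**Lemma 6.** *We have*
$$\langle B\rangle_Z^{-2\varepsilon}=\det(1+\mathcal AN),\qquad\operatorname{tr}\mathcal AN=2\varepsilon\big(\operatorname{tr}H\gamma-\operatorname{Re}\langle\alpha,X\rangle\big).\tag{6}$$
*The norm of $B$ on the even subspace of $\mathcal F$ is $\sup_Z\langle B\rangle_Z$.*

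*Proof.* For a dense set of $Z$, the matrix $1-\varepsilon X^*Z$ is invertible. For these $Z$, (F1), (F3) and the Schur complement formula give
$$\langle\psi_Z,B\psi_Z\rangle^{-2\varepsilon}=\det\begin{pmatrix}1-\varepsilon XZ^*&PZ\\\varepsilon\bar PZ^*&1-\varepsilon X^*Z\end{pmatrix}=\det(1+\mathcal Z-\mathcal A\mathcal Z).$$
Divide by $\|\psi_Z\|^{-4\varepsilon}=\det(1+\mathcal Z)$ and extend by continuity. The trace formula follows by multiplying the blocks.

Let $\lambda=\sup_Z\langle B\rangle_Z$. By (F3), $B$ preserves the closure of the set of scalar multiples of the vectors $\psi_Z$. On that closure, $\langle\psi,B\psi\rangle\le\lambda\|\psi\|^2$. Take $\psi=B^m\psi_Z$. The spectral measure $\mu$ of $\psi_Z$ then satisfies $\int t^{2m}(t-\lambda)\,d\mu\le0$ for all $m$, so it is supported in $[0,\lambda]$.

The $\psi_Z$ span a dense subspace of the even subspace, because their derivatives at $Z=0$ give all even monomials. This proves the last assertion. ∎

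**Removing the parity restriction.** Add a variable $z_0$ and replace $(P,X)$ by $(P\oplus1,X\oplus0)$. The new operator commutes with $z_0$. The isometry
$$f_{\rm even}+f_{\rm odd}\mapsto f_{\rm even}+z_0f_{\rm odd}$$
intertwines $B$ with a restriction of its even part. The nonzero singular values of $X$ and $H_-$ do not change. Neither do $Q(H_+,X)$ and, for bosons, $\mathcal E(H,X)$. Hence an upper bound for all $\langle B\rangle_Z$ in terms of these quantities is an upper bound for $\|B\|$.

### 3.2 Proof of Proposition 5(a)

Write $\mathcal E=\mathcal E(H,X)$. Here $\mathcal Z$ is self-adjoint with spectrum in $(-1,1)$, so $N>-\frac12$.

*Lower bound.* We have $1+\mathcal A^{1/2}N\mathcal A^{1/2}>0$, and therefore $\log\det(1+\mathcal AN)\le\operatorname{tr}\mathcal AN$. Since $\gamma\le\alpha\alpha^*$, formula (6) gives
$$\log\langle B\rangle_Z\ge\operatorname{Re}\langle\alpha,X\rangle-\operatorname{tr}\alpha^*H\alpha=\tfrac14J_{H,X}(2\alpha).$$
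By Takagi's theorem, $\alpha$ ranges over all symmetric matrices. Lemma 4(a) gives $\log\|B\|\ge\mathcal E/4$.

*Upper bound, step 1: truncating $\mathcal A$.* Let $\mathcal A'=\min(\mathcal A,\frac32)$ and $s_j=s_j(X)$. Since $\mathcal A\le1+\hat X$, the decreasingly ordered eigenvalues of $\mathcal A$ satisfy $\lambda_j\le1+s_j$ for $j\le n$, and $\lambda_j\le1$ for $j>n$. Hence
$$\operatorname{tr}(\mathcal A-\mathcal A')\le\sum(s_j-\tfrac12)_+\le\tfrac12\|X\|_2^2 .\tag{7}$$
With $V=N+\frac12>0$ and $\theta(t)=t/(1-t/2)$,
$$\det(1+\mathcal AN)=\det(1-\mathcal A/2)\,\det\big(1+V^{1/2}\theta(\mathcal A)V^{1/2}\big).$$
The same formula holds for $\mathcal A'$, and $\theta(\mathcal A)\ge\theta(\mathcal A')\ge0$. Therefore
$$\frac{\det(1+\mathcal AN)}{\det(1+\mathcal A'N)}\ge\prod_{\lambda_j>3/2}2(2-\lambda_j)\ge\prod_j(1-s_j^2)=e^{-\delta(X)} .\tag{8}$$

*Step 2: Jensen's inequality.* The matrix $D=(\frac23\mathcal A')^{1/2}$ is a contraction, and $Y=\frac32N>-1$. For every unit vector $e$,
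$$\log(1+\langle De,YDe\rangle)\ge\langle De,\log(1+Y)De\rangle .$$
This is Jensen's inequality for the spectral measure of $Y$ at $De$, completed to a probability measure by an atom at $0$. Sum over an eigenbasis of $DYD$ to get
$$\log\det(1+\mathcal A'N)\ge\operatorname{tr}\mathcal A'\ell(\mathcal Z),\qquad\ell(t)=\frac23\log\frac{1-t/2}{1+t}.\tag{9}$$

*Step 3: a scalar minorant.* For $0\le t<1$ we have $-\ell'(t)=2/((1+t)(2-t))\in(0,1]$, so $0\le-\ell(t)\le t$. Also
$$\ell(t)+\ell(-t)=\frac23\sum_{j\ge1}\frac{1-4^{-j}}{j}\,t^{2j}\ge\frac{t^2}2 .$$
Let $\chi$ be the odd function equal to $t^2/4-\ell(t)$ for $t\ge0$, and put $m(t)=t^2/4-\chi(t)$. The preceding inequalities give $|\chi(t)|\le\frac54|t|$ and
$$m\le\ell,\qquad\tfrac4{25}\chi^2-\chi\le m\le\tfrac32\qquad\text{on }(-1,1).\tag{10}$$
On the spectrum of $\mathcal Z$, the function $\chi$ agrees with a real odd polynomial. Hence $\chi(\mathcal Z)=\hat W$ for a symmetric matrix $W$. Since $\mathcal A\ge0$,
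$$\operatorname{tr}\mathcal A\,m(\mathcal Z)\ge\tfrac8{25}\operatorname{tr}W^*HW-2\operatorname{Re}\langle W,X\rangle=-\tfrac{25}8J_{H,X}\big(\tfrac8{25}W\big)\ge-\tfrac{25}8\mathcal E .$$
By (7) and (10),
$$\operatorname{tr}\mathcal A'\ell(\mathcal Z)\ge\operatorname{tr}\mathcal A'm(\mathcal Z)\ge-\tfrac{25}8\mathcal E-\tfrac34\|X\|_2^2 .$$
Since $H\le1$, we also have
$$\|X\|_2^2\le J_{H,X}(X)\le\mathcal E(H,X).\tag{11}$$
Now (6), (8) and (9) give $2\log\langle B\rangle_Z\le\delta(X)+\frac{31}8\mathcal E$. ∎

### 3.3 Proof of Proposition 5(b)

Now $\mathcal Z$ is skew-adjoint, so $NN^*=\operatorname{diag}(\gamma,\bar\gamma)$. For $Y=\mathcal AN$ this gives
$$\|Y\|_2^2=2\operatorname{tr}(H^2+XX^*)\gamma .$$
Moreover $\alpha\alpha^*\le\gamma\le1$.

*Upper bound.* For any matrix $Y$,
$$|\det(1+Y)|^2=\det(1+Y+Y^*+Y^*Y)\le\exp\big(2\operatorname{Re}\operatorname{tr}Y+\|Y\|_2^2\big).$$
So (6) gives
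$$2\log\langle B\rangle_Z\le2\operatorname{Re}\langle\alpha,X\rangle-\operatorname{tr}(2H-H^2)\gamma+\|X\|_2^2 .$$
Because $H\le1$, we have $2H-H^2\ge H_+-(2H_-+H_-^2)$. It follows that
$$2\log\|B\|\le Q(H_+,X)+\operatorname{tr}(2H_-+H_-^2)+\|X\|_2^2 .$$
Finally, $Q(H_+,X)\le Q(H,X)$.

*Lower bound.* Let $f$ be the exterior product of an orthonormal basis of the spectral subspace $\{P>1\}$. The top-degree component of $e^{A(X)}f$ is $f$. Hence
$$\|B\|\ge\langle f,\Gamma(P)f\rangle=\det(1+H_-),$$
which gives $\operatorname{tr}H_-\le C\log\|B\|$.

Let $\rho=1+\|H\|+\|X\|$ and $\|Z\|\le1/(2\rho)$. Then $\|N\|\le\|Z\|$ and $\|Y\|\le\frac12$. The power series of the logarithm gives
$$\log|\det(1+Y)|\ge\operatorname{Re}\operatorname{tr}Y-\|Y\|_2^2 .$$
We also have $\gamma\le\frac12$, $\gamma\le2\alpha\alpha^*$ and $H+H^2\le\rho|H|$. Therefore
$$2\log\|B\|\ge2\operatorname{Re}\langle\alpha,X\rangle-4\rho\operatorname{tr}\alpha^*|H|\alpha-\|X\|_2^2 .$$
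The map $Z\mapsto\alpha$ acts on singular values by $t\mapsto t/(1+t^2)$. So every skew-symmetric $\alpha$ with $\|\alpha\|\le1/(4\rho)$ occurs. Taking $\alpha=W/(4\rho)$ with $\|W\|\le1$, we get
$$Q(|H|,X)\le4\rho\big(2\log\|B\|+\|X\|_2^2\big).$$
By (5), $Q(H,X)\le Q(|H|,X)+2\operatorname{tr}H_-$. ∎

## 4. Proof of Theorem 1

### 4.1 The elementary necessary conditions

Suppose $T$ is bounded. Then $L$ is bounded, since $L_{ij}=\langle z_i,Tz_j\rangle$. The projection of $T\Omega$ onto the Fock space of the first $n$ variables is $\psi_{K_n}$, and similarly for $T^*\Omega$. By (F1), $K,M\in\mathfrak S_2$ and
$$\delta(K),\ \delta(M)\le4\log\|T\| .\tag{12}$$
For bosons, (F1) also gives $1-\|K_n\|^2\ge\|T\|^{-4}$. So $\|K\|<1$, and likewise $\|M\|<1$.

The bosonic kernel is bounded by $\|T\|e^{|\zeta|^2/2}$. Multiplying a finitely supported $\zeta$ by large complex numbers gives $|\zeta^tS\zeta|\le|\zeta|^2$. For symmetric $S$ this means $\|S\|\le1$.

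From now on assume that $L$ is bounded, that $K,M\in\mathfrak S_2$, and, for bosons, that (N) holds. We do not assume that $T$ is bounded. Inequality (12) remains valid in any case.

### 4.2 Reduction to a positive operator

Define $R,P,X$ by (3), and let $B,H$ be as in §3. We claim that
$$4\log\|T\|=\delta(M)+2\log\|B\|\quad\text{in }[0,\infty].\tag{13}$$

Let $T_m=G(K_m,L_m,M_m)$, acting in $m$ variables. For a polynomial $f$ and large $m$, the numbers $\|T_m^*f\|$ increase to the norm of the functional $\langle f,T\,\cdot\,\rangle$. By (F3),
$$\|T_m^*f\|^2=e^{\delta(M_m)/2}\langle f,G(X^{(m)},P^{(m)},X^{(m)})f\rangle,$$
where $X^{(m)},P^{(m)}$ are formed from $K_m,L_m,M_m$ by (3).

Now $M_m\to M$ in $\mathfrak S_2$, while $L_m^*\to L^*$ and $L_m^t\to L^t$ strongly. So $X^{(m)}\to X$ and $P^{(m)}\to P$ entrywise. The expectation above is a fixed polynomial in finitely many entries and their conjugates. The right side therefore tends to $e^{\delta(M)/2}\langle f,Bf\rangle$. Taking the supremum over unit vectors $f$ proves (13).

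Put $F=LR^{1/2}$. From $R^{1/2}M=M\bar R^{1/2}$ we obtain $P=FF^*$ and $X=K+FMF^t$. We also obtain
$$h-H=\varepsilon FMM^*F^*,\qquad X-k=\varepsilon FMM^*MF^t .\tag{14}$$
Both differences are trace class.

### 4.3 Fermions

All constants here depend only on an upper bound for $\|K\|+\|L\|+\|M\|$. We have $\delta(K)\asymp\|K\|_2^2$, $\delta(M)\asymp\|M\|_2^2$, and $\|X\|_2^2\le C(\|K\|_2^2+\|M\|_2^2)$. By (5) and (14), replacing $(H,X)$ by $(h,k)$ changes $Q(H,X)$ and $\operatorname{tr}H_-$ by at most $C\|M\|_2^2$.

Proposition 5(b), (12) and (13) now give
$$\log\|T\|\asymp\|K\|_2^2+\|M\|_2^2+\operatorname{tr}h_-+Q(h,k).\tag{15}$$
When $h_-\in\mathfrak S_1$, inequality (5) shows that $Q(h,k)$ is finite exactly when $Q(|h|,k)$ is. Lemma 4(c) completes the proof of part (b).

### 4.4 Bosons

*Positivity.* Taking $\zeta=(\bar u,w)$ in $\|S\|\le1$ gives
$$\operatorname{Re}\big(u^*K\bar u+2u^*Lw+w^*M\bar w\big)\le|u|^2+|w|^2 .$$
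Put $\xi=L^*u$. The choice $w=\xi$ gives $\operatorname{Re}u^*k\bar u\le u^*hu$.

Next choose $w=R(\xi+M\bar\xi)$, which solves $w-M\bar w=\xi$. This gives $\operatorname{Re}(u^*K\bar u+\xi^*w)\le|u|^2$, that is, $\operatorname{Re}u^*X\bar u\le u^*Hu$.

Rotating the phase of $u$ shows that $(h,k)$ and $(H,X)$ are positive pairs. In particular $P\le1$, so $\|F\|\le1$.

*Comparison of energies.* Write $\mathcal E=\mathcal E(h,k)$ and $\mathcal E'=\mathcal E(H,X)$. Both differences in (14) have trace norm at most $\|M\|_2^2\le\delta(M)$, and $H\le h$. By Lemma 4(b) and (5),
$$\mathcal E\le\mathcal E'+2\delta(M),\qquad\mathcal E'\le\mathcal E+3\delta(M).\tag{16}$$

*Control of $X$.* Since $K=X-FMF^t$ and $\|M\|\le1$, we have $\hat K\le\hat X+\operatorname{diag}(P,\bar P)$. By (4), $\operatorname{diag}(P,\bar P)\le1+\hat X$. Hence
$$1+\hat K\le2(1+\hat X).$$
The min–max principle gives $s_j(X)\le\frac12(1+s_j(K))$. Thus $\|X\|<1$ and $1-s_j(X)^2\ge\frac12(1-s_j(K)^2)$. Use the last inequality when $s_j(X)^2>\frac12$, and use $-\log(1-s^2)\le2s^2$ otherwise. With (11), this yields
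$$\delta(X)\le\delta(K)+2\|X\|_2^2\le\delta(K)+2\mathcal E' .$$

*Conclusion.* Proposition 5(a), (13) and (16) give
$$4\log\|T\|\le\delta(M)+\delta(K)+6\mathcal E'\le19\delta(M)+\delta(K)+6\mathcal E\le20\Sigma$$
and
$$4\log\|T\|\ge\delta(M)+\tfrac12\mathcal E'\ge\tfrac12\mathcal E .$$
Together with (12), the second inequality gives $\Sigma\le16\log\|T\|$. The equivalence with $k\in\mathcal I(h,\bar h)$ is Lemma 4(b) and (c). ∎

### 4.5 Linear terms

Theorem 1 also decides boundedness for non-centred bosonic Gaussians. Let $T_\lambda$ have kernel $e^{q(\zeta)}$, where $q(\zeta)=\frac12\zeta^tS\zeta+\lambda^t\zeta$. Then
$$\log\|T_\lambda\|=\log\|T_0\|+\sup_\zeta\big(\operatorname{Re}q(\zeta)-\tfrac12|\zeta|^2\big),$$
with the supremum over finitely supported $\zeta$.

To prove this, first let $\dim\mathcal H<\infty$ and $\|S\|<1$. The supremum is attained at a point $\zeta_0$ with $S\zeta_0+\lambda=\bar\zeta_0$. Multiplying $T_\lambda$ on both sides by unitary Weyl operators replaces the exponent by
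$$q(\zeta+\zeta_0)-\zeta_0^*\zeta-\tfrac12|\zeta_0|^2=\tfrac12\zeta^tS\zeta+q(\zeta_0)-\tfrac12|\zeta_0|^2 ,$$
which proves the formula in this case.

If $\|S\|\le1$, apply this to $q(r\zeta)$ restricted to $n$ variables on each side. All three terms increase to their limits as $r\uparrow1$ and $n\to\infty$. If $\|S\|>1$, both sides are infinite.

## 5. Proof of Theorem 2

Since $g$ preserves $\omega$,
$$g^{-1}=\begin{pmatrix}d^t&-\varepsilon b^t\\-\varepsilon c^t&a^t\end{pmatrix}.\tag{17}$$
It follows that
$$g(0\oplus\ker d)=\ker d^t\oplus0,\tag{18}$$
because both sides equal $g(0\oplus\mathcal H)\cap(\mathcal H\oplus0)$.

### 5.1 The Weyl form of the bosonic relation

Elements of the bosonic Fock space are entire functions on $\mathcal H$. Let $e_w(z)=e^{w^tz}$, and for bounded $T$ put $\mathcal K(z,w)=(Te_w)(z)$. Comparing Taylor coefficients shows that $T$ implements $g$ if and only if
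$$(x^t\partial_w-y'^t\partial_z)\mathcal K=(x'^tz-y^tw)\mathcal K\qquad\text{for all }v.\tag{19}$$

The operator $W(v)f(z)=e^{x^ty/2+x^tz}f(z+y)$ acts on all entire functions. It is unitary on $\mathcal F$ when $y=-\bar x$. In this model, the relation of [Gi] reads
$$TW(v)f=W(gv)Tf\qquad(f\in\mathcal F,\ y=-\bar x).$$
By density it suffices to take $f=e_w$, and the relation becomes
$$e^{x^ty/2+y^tw}\,\mathcal K(z,w+x)=e^{x'^ty'/2+x'^tz}\,\mathcal K(z+y',w).$$
Differentiating at $v=0$ gives (19), since the vectors $(x,-\bar x)$ span $\mathcal H\oplus\mathcal H$ over $\mathbb C$. Conversely, integrating (19) along the segment from $(z+y',w)$ to $(z,w+x)$ gives this identity. So the two notions of intertwiner agree.

### 5.2 The case of invertible $d$

Set
$$K=-\varepsilon bd^{-1},\qquad L=(d^t)^{-1},\qquad M=\varepsilon\bar d^{-1}\bar c .$$
By (17), $K^t=\varepsilon K$, $M^t=\varepsilon M$ and $a-bd^{-1}c=L$. So the equation $gv=(x',y')$ is equivalent to
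$$x'=Lx-K^ty',\qquad y=L^ty'-M^*x,\tag{20}$$
with $x,y'$ arbitrary. The implementing relation is therefore equivalent to
$$\partial_jT=\sum_i\big(K_{ji}z_iT+L_{ji}T\partial_i\big),\qquad Tz_j=\sum_i\big(L_{ij}z_iT+\bar M_{ji}T\partial_i\big)$$
for all $j$.

By induction on total degree, these identities determine all matrix elements between monomials from $\langle\Omega,T\Omega\rangle$. The form $G(K,L,M)$ satisfies them. This follows from $[\partial_j,A^*(K)]=\sum_iK_{ji}z_i$ and $\partial_j\Gamma(L)=\Gamma(L)\sum_iL_{ji}\partial_i$, together with the adjoint identities. Hence a nonzero implementer exists exactly when $G(K,L,M)$ is bounded, and it is then a multiple of that operator.

We now translate the conditions of Theorem 1.

*Condition 1* says exactly that $K,M\in\mathfrak S_2$.

*Condition 2.* For bosons, (20) reads $S(-y',x)=(x',-y)$, so positivity of $g$ is equivalent to $\|S\|\le1$. This forces $\|K\|,\|M\|<1$, because $L$ is invertible. For both statistics $\bar h=1-(dd^*)^{-1}$. So for fermions, condition 2 is equivalent to $h_-\in\mathfrak S_1$.

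*Condition 3.* Substitution gives
$$\varepsilon\bar k\bar d=c-\bar b-\bar hc,\qquad|h|^{1/2}\bar d=\bar d\,\big|1-(d^t\bar d)^{-1}\big|^{1/2}.$$
Under condition 1, $\bar hc\in|\bar h|^{1/2}\mathfrak S_2$. Also, for positive invertible $D$, the operators $|1-D^{-1}|^{1/2}$ and $|D-1|^{1/2}$ differ by a commuting invertible factor. Hence
$$k\in\mathcal I(|h|,|\bar h|)\iff c-\bar b\in\mathcal I\big(|dd^*-1|,\,|d^t\bar d-1|\big).$$

This proves Theorem 2 when $d$ is invertible.

### 5.3 Reduction to invertible $d$

We first show:
$$\text{if an implementer has }\langle\Omega,T\Omega\rangle\ne0,\text{ then }d\text{ is invertible.}\tag{21}$$
Normalize $\langle\Omega,T\Omega\rangle=1$, and let $L$ be the bounded matrix $L_{ij}=\langle z_i,Tz_j\rangle$. The relation for $v=(0,y)$, tested between $\Omega$ and $z_j$, gives $L^td=1$. The relation for $gv=(u,0)$, tested between $z_i$ and $\Omega$, gives $Ld^t=1$. This proves (21).

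**Bosons.** If $g$ is positive, taking $x=0$ gives $|dy|\ge|y|$. By (18), $\ker d^t=0$, so $d$ is invertible.

Suppose instead that a nonzero implementer exists. If $d^tu=0$, then $(u,0)=g(0,y)$ for some $y$. Equation (19) gives $(u^tz-y^tw)\mathcal K=0$, so $u=0$. Thus $d$ has dense range, and the vectors $(-y',x)$ are dense in $\mathcal H\oplus\mathcal H$.

Along the line through $0$ spanned by such a vector, (19) is a homogeneous first-order linear differential equation for $\mathcal K$. If $\mathcal K(0,0)$ were zero, then $\mathcal K$ would vanish on a dense set, hence identically. So $\langle\Omega,T\Omega\rangle\ne0$, and $d$ is invertible by (21). In both directions §5.2 applies.

**Fermions.** For a unit vector $y$ let $v_y=(\bar y,y)$. The self-adjoint unitary $\Phi(v_y)$ implements
$$\sigma_yv=-v+\omega(v,v_y)v_y .$$
Multiplying $g$ on either side by $\sigma_y$ therefore preserves the dimension of the space of implementers.

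It also preserves conditions 1–3 taken together. Up to sign, it changes $g$ by a finite-rank operator, which does not affect conditions 1 and 2. Under condition 1, (17) shows that $d$ is Fredholm. Under conditions 1 and 2, both $(1-dd^*)_+$ and $(1-d^*d)_+$ are then trace class. So $|dd^*-1|$ and $|d^t\bar d-1|$ change only by trace class operators, and Lemma 4(d) applies to condition 3.

It remains to show, in each direction of the theorem, that such multiplications can make $d$ invertible.

Suppose a nonzero implementer exists. It has a nonzero matrix element between two monomials. Every monomial is obtained from $\Omega$ by a product of the unitaries $z_j+\partial_j$. After multiplying by these, (21) applies.

Suppose instead that conditions 1–3 hold. By (18), the Fredholm operator $d$ has index zero. Let $y_1,\dots,y_m$ be an orthonormal basis of $\ker d$, and let $d'$ be the lower right block of $g\sigma_{y_1}\cdots\sigma_{y_m}$. Then $d'=\pm d$ on $(\ker d)^\perp$, and $d'y_i=\pm c\bar y_i$. By (18), $(by_j)^td=0$, while
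$$(by_j)^tc\bar y_i=\omega\big(g(0,y_j),g(\bar y_i,0)\big)=\delta_{ij}.$$
So $d'$ is injective. It is Fredholm of index zero, hence invertible. ∎

## 6. Proof of Theorem 3

The precise setting is as follows. Let $\mathcal D\subset\mathcal H$ be any subspace. Let $u^*hv$ be a Hermitian form on $\mathcal D$, and $u^*k\bar v$ a symmetric conjugate-bilinear form. Neither need be bounded. Then $\mathbb H$ is a quadratic form on the symmetric algebra of $\mathcal D$.

Define $\mathcal E(h,k)$ as the supremum of $J_{h,k}(Z)$ over finite sums $Z=\sum u_ju_j^t$ with $u_j\in\mathcal D$. For dense $\mathcal D$, bounded $h\ge0$ and $k\in\mathfrak S_2$, this agrees with (1) by Lemma 4(a). Both $\mathcal E$ and $-\inf\mathbb H$ are suprema over finite-dimensional subspaces of $\mathcal D$. So we may assume $\mathcal D=\mathbb C^n$.

The vectors $e_u$ and $\psi_Z$ are limits of polynomials in the graph norm of the number operator, so they may be used as trial vectors. The expectation of $\mathbb H$ in $e_u$ is $u^*hu+\operatorname{Re}u^*k\bar u$. Scaling $u$ shows that $(h,k)$ must be a positive pair if $\mathbb H$ is bounded below. Assume positivity from now on.

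With $\gamma,\alpha$ as in §3.1, the expectation in a Gaussian vector is
$$\langle\mathbb H\rangle_Z=\operatorname{tr}h\gamma+\operatorname{Re}\langle\alpha,k\rangle\le-\tfrac14J_{h,k}(-2\alpha).$$
Hence $\inf\mathbb H\le-\mathcal E/4$.

For the lower bound, replace $h$ by $h+\eta$ with $\eta>0$. This does not increase $\mathcal E$, and at the end we let $\eta\downarrow0$ on each fixed polynomial. The classical Hamiltonian is now positive definite. By finite-dimensional Bogoliubov diagonalization [De, §2], the ground state is some $\psi_Z$.

Choose a Takagi basis, in which $Z=\operatorname{diag}(\tanh r_j)$. Then
$$\begin{aligned}\langle\mathbb H\rangle_Z&=\sum_j\big(h_{jj}\sinh^2r_j+\operatorname{Re}k_{jj}\,\sinh r_j\cosh r_j\big)\\&\ge\frac12\sum_j\Big(\sqrt{h_{jj}^2-|k_{jj}|^2}-h_{jj}\Big)\ge-\frac12\sum_j\frac{|k_{jj}|^2}{h_{jj}} .\end{aligned}$$
The last sum equals $J_{h,k}\big(\operatorname{diag}(k_{jj}/h_{jj})\big)$, so it is at most $\mathcal E$. Thus $\inf\mathbb H\ge-\mathcal E/2$. This passage to diagonal entries was suggested by the description of the Bures distance through an optimal measurement [FC].

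For one mode, $\mathcal E=|k|^2/h$ and $-\inf\mathbb H=\frac12\big(h-\sqrt{h^2-|k|^2}\big)$. The ratio $-\inf\mathbb H/\mathcal E$ tends to $\frac14$ as $k\to0$ and equals $\frac12$ when $|k|=h$. So both constants are optimal. ∎
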